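# Designing Multistage Group Tests for Heterogeneous Risks by Truncated Huffman Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multistage pooling is a standard way to screen a large population. A pool is tested, a positive pool is split, and its parts are tested in the same way. The best splitting plan has been hard to describe. For a common prevalence, it has been known only up to a conjecture, even when all splits are equal. For individual risks, it has been sought by numerical search. We determine the optimal cost to within two tests. Specifically, we give an explicit function $D$ such that every plan needs at least $\sum_iD(t_i)$ tests in expectation, where $p_i=1-e^{-t_i}$ is the risk of individual $i$. A truncated ternary Huffman algorithm needs fewer than $\sum_iD(t_i)+2$, whatever the population size and the risks. To compute $D$, we prove the conjecture of Armendáriz, Ferrari, Fraiman, Martínez and Ponce Dawson that the optimal nested pool sizes are $(3^k,\dots,3)$ or $(4\cdot3^{k-1},3^{k-1},\dots,3)$. We also show that unequal splitting cannot lower the cost per individual in a large homogeneous population, under any limit on the number of stages.

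## 1. Introduction

Screening for a rare infection spends most of its tests on healthy people. Dorfman (1943) proposed testing pooled specimens first and retesting individuals only in positive pools. Li (1962) and Finucan (1964) extended this to more stages, with a positive pool split into smaller pools. The resulting hierarchical procedures suit laboratories, since all tests of one stage can run in parallel. It is therefore natural to ask how the pools should be chosen.

Earlier work falls into two groups. The first assumes a common prevalence $p$. Armendáriz et al. (2022) studied plans that split all pools of a stage into equal parts. They narrowed the optimum down to four families and conjectured that only two occur. They checked this numerically for $p>2^{-51}$. Graham, Li and Yao (2007) met essentially the same objective in key management. They allowed arbitrary trees, bounded the degrees of an optimal tree, and gave a dynamic program.

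The second group allows individual risks. Hwang (1975) solved the two-stage problem. For more stages, Black, Bilder and Tebbs (2015) sorted the individuals by risk and searched numerically over configurations. Malinovsky, Haber and Albert (2020) gave a dynamic program for a related class of procedures with the order of individuals fixed. These methods compute good designs, but they give no formula for the optimal cost over all trees.

We give such a formula, up to an additive constant. Concavity reduces an arbitrary tree to balanced trees, one for each individual. We then solve the balanced problem exactly. Finally, we show that the merging rule of Huffman (1952), stopped at the right threshold, loses only a bounded amount in total. Huffman trees were used earlier for group testing with priors by Li et al. (2014), in a different procedure and with a multiplicative guarantee.

Section 2 states the problem and Section 3 gives the main results. Section 4 evaluates them numerically. Section 5 considers inaccurate risks and dependence, and Section 6 treats key trees. Sections 7 and 8 conclude. The main proofs are in the Appendices.

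## 2. The Multistage Pooling Problem

Consider $n$ individuals who are positive independently with probabilities $p_i\in(0,1)$. Call $t_i=-\log(1-p_i)$ the *mass* of individual $i$. The mass of a pool is the sum of the masses of its members. A pool of mass $T$ is positive with probability
$$\pi(T)=1-e^{-T}.$$
Tests are error free.

A *plan* is a rooted forest whose leaves are the individuals and whose internal nodes have at least two children. Each node stands for the pool of leaves below it. All roots are tested in stage 1. Whenever an internal node is positive, all its children are tested in the next stage.

Let $r_v$ be the number of children of $v$, and let $T_v$ be its mass. A positive node has positive ancestors, so the expected number of tests is
$$\operatorname{cost}=\#\{\text{roots}\}+\sum_{v\text{ internal}}r_v\,\pi(T_v).\tag{1}$$
Let $\mathrm{OPT}_s$ be the minimum of (1) over plans with at most $s$ stages, and write $\mathrm{OPT}=\mathrm{OPT}_\infty$. No restriction is placed on the pool sizes, the degrees, or the order of the individuals.

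## 3. Methodology

### 3.1. A Concavity-based Lower Bound

We start with the simplest plans. Fix integers $r_1,\dots,r_k\ge2$, called *multipliers*, and put $n_0=1$ and $n_j=r_1\cdots r_j$. The *balanced plan* $\mathbf r=(r_1,\dots,r_k)$ tests pools of sizes $n_k,n_{k-1},\dots,n_0$ in $k+1$ stages. If all masses equal $t$, its cost per individual is
$$C(\mathbf r;t)=\frac1{n_k}+\sum_{j=1}^k\frac{\pi(n_jt)}{n_{j-1}}.\tag{2}$$
The case $k=0$ is individual testing. Define
$$D_s(t)=\inf_{k\le s-1,\ \mathbf r}C(\mathbf r;t),\qquad D=D_\infty .$$

**Theorem 1.** *For all masses and every $s\le\infty$, we have $\mathrm{OPT}_s\ge\sum_{i=1}^nD_s(t_i)$. For each fixed $s$, the difference between the two sides is $o(n)$, uniformly in the masses.*

Appendix A proves Theorem 1. No plan can give its individuals a lower total cost than they would pay in large populations of their own risk. In particular, equal splitting is optimal in a large homogeneous population for every stage limit. It remains to compute $D$.

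### 3.2. The Optimal Balanced Plan

Let $\tau=(\log 3)/3=0.3662\ldots$. Let $\alpha$ and $\beta$ be the unique solutions in $(0,\tau)$ of
$$e^{-3\alpha}-e^{-4\alpha}=\frac1{12},\qquad g(\beta)=0,$$
where
$$g(u)=e^{-4u}-e^{-3u}-\frac{e^{-9u}}3+\frac7{36}.$$
Uniqueness is checked in Appendix B. Substitution gives $0.1323<\alpha<0.1324$ and $0.1163<\beta<0.1164$.

**Theorem 2.** *For every $t>0$,*
$$D(t)=\begin{cases}1,& t\ge\tau,\\ 4/3-e^{-3t},&\alpha\le t\le\tau,\\ 5/4-e^{-4t},&\beta\le t\le\alpha,\\ \pi(3t)+D(3t)/3,& t\le\beta.\end{cases}\tag{3}$$
*If $t<\tau$, every optimal balanced plan has pool sizes $(3^k,\dots,3)$ or $(4\cdot3^{k-1},3^{k-1},\dots,3)$. One may take the least $k\ge1$ with $3^{k-1}t\ge\beta$, using the second form if $3^{k-1}t\le\alpha$ and the first form otherwise.*

Appendix B proves Theorem 2, which settles the conjecture of Armendáriz et al. (2022). The two families they could not exclude have smallest pools of size two. These come close to optimal. At certain small prevalences they lose only about $0.005\,t$ tests per individual. By Theorem 1, the plans in Theorem 2 are also optimal per individual among all unbalanced plans.

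### 3.3. The Huffman-based Plan

A finite population may contain no two individuals of the same risk, so balanced plans need not be available. We instead build a plan from the bottom up. A *unit* is a tree with its mass. Initially each individual is a unit. To *join* several units is to make them the children of a new root. Joining a single unit leaves it unchanged.

1. While at least three units have mass below $\beta$, join the three lightest.
2. Classify the units that now exist by mass, and process each class once.
   - Join the at most two units of mass below $\beta$.
   - Sort the units with mass in $[\beta,\alpha)$ and join consecutive groups of four.
   - Sort the units with mass in $[\alpha,\tau)$ and join consecutive groups of three.
   - Leave heavier units unchanged.

The last group in each sorted class may be shorter. The resulting units are the first-stage pools. The algorithm takes $O(n\log n)$ arithmetic operations and comparisons.

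**Theorem 3.** *For every $n$ and all masses, the cost $L$ of this plan satisfies*
$$\sum_{i=1}^nD(t_i)\le\mathrm{OPT}\le L<\sum_{i=1}^nD(t_i)+2.$$

Appendix C proves Theorem 3. The bound is on the total number of tests, and the constant depends neither on $n$ nor on the spread of the risks. It cannot be replaced by a number below one, as a single individual of vanishing risk shows. Thus $\sum_iD(t_i)$ plays the role for multistage pooling that entropy plays for prefix codes.

## 4. Numerical Studies

The numbers below are evaluations of (1)–(3). No simulation is involved.

**Study 1.** We compare costs per individual for a common prevalence $p$.

| $p$ | Optimal pool sizes | $D$ | Best two-stage cost | Entropy (bits) |
|---|---|---|---|---|
| 0.2 | 3 | 0.8213 | 0.8213 | 0.7219 |
| 0.12 | 4 | 0.6503 | 0.6503 | 0.5294 |
| 0.05 | 9, 3 | 0.3770 | 0.4262 | 0.2864 |
| 0.04 | 12, 3 | 0.3277 | 0.3839 | 0.2423 |
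| 0.01 | 81, 27, 9, 3 | 0.1179 | 0.1956 | 0.0808 |
| 0.001 | 729, 243, …, 3 | 0.0180 | 0.0628 | 0.0114 |

Additional stages help substantially at low prevalence. The entropy column shows why the counting bound cannot certify optimality in this class.

**Study 2.** Take 54 individuals of risk $0.01$ and nine of risk $1-0.99^3$. The algorithm joins the first 54 into 18 triples. It treats these triples and the other nine individuals as 27 units of equal mass, and forms one unbalanced tree. The cost is $8.749$, exactly the lower bound. So individuals of different risks can share a pool at no loss, provided they enter it at different depths.

## 5. Robustness Analysis

### 5.1. Inaccurate Risks

Suppose the plan is built from estimates satisfying $t_i/\gamma\le\hat t_i\le\gamma t_i$, where $\gamma\ge1$. Both $\pi$ and $D$ are nonnegative, nondecreasing and concave. Hence $\pi(\gamma x)\le\gamma\pi(x)$ and $D(\gamma x)\le\gamma D(x)$. By (1) and Theorem 3, the true cost of the plan is at most
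$$\gamma\Big\{\sum_iD(\hat t_i)+2\Big\}\le\gamma^2\,\mathrm{OPT}+2\gamma.$$

### 5.2. Dependent Infections

The upper bound on $L$ in Theorem 3 still holds if each pool is positive with probability at most $\pi(T)$. This covers positively associated infections.

Equal splitting also remains optimal under stationary dependence. Let $X_1,X_2,\dots$ be a stationary binary sequence, and let all pools consist of consecutive individuals. Write $P(m)=\Pr(\max_{i\le m}X_i=1)$. The increments
$$P(m+1)-P(m)=\Pr(X_1=\dots=X_m=0,\ X_{m+1}=1)$$
are nonincreasing by stationarity. So the linear interpolation of $P$ is concave.

The lower bound in Appendix A uses only concavity. It therefore applies with $P$ in place of $\pi$ and all masses equal to one. For every stage limit, no such plan has a lower cost per individual than the infimum over balanced plans.

## 6. Application to Key Trees

In the batch rekeying model of Graham, Li and Yao (2007), $n\ge2$ users are the leaves of a single tree. Each is replaced independently with probability $p$, and the expected updating cost is $\sum_vr_v\pi(T_v)$. We allow individual probabilities $p_i$. Let $K$ be the minimum cost, and put $T=\sum_it_i$.

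Deleting a root of degree $r\le n$ gives a pooling plan whose cost exceeds the updating cost by $re^{-T}$. Conversely, any plan gives a key tree of no greater cost, after adding a common root if necessary. Theorem 3 therefore yields
$$\sum_iD(t_i)-ne^{-T}\le K<\sum_iD(t_i)+2.$$
For a common probability $p=1-e^{-t}$, the optimal cost per user thus converges to the explicit value $D(t)$.

## 7. Concluding Remarks

Three questions remain. First, the best constant in Theorem 3 lies between one and two, and we have not determined it. Second, under a fixed stage limit we obtain only an $o(n)$ error. Third, our optimality statements concern the plans of Section 2, in which every child of a positive pool is tested. Procedures with overlapping pools, or sequential procedures that skip tests with deducible outcomes, can use fewer tests and are not covered.

## 8. Significance Statement

A laboratory that knows its specimens' risks faces an enormous number of possible retesting plans. We show that the best achievable workload is a sum of explicit individual contributions, up to two tests for the entire population. A simple merging rule attains this guarantee without any search.

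## Appendix A. Proof of Theorem 1

Each $C(\mathbf r;\cdot)$ is nondecreasing and concave, so $D_s$ is too. From (2),
$$C(r,\mathbf r;t)=\pi(rt)+\frac{C(\mathbf r;rt)}r.$$
Hence
$$rD_{j+1}(T/r)\le r\pi(T)+D_j(T)\qquad(r\ge2,\ j\ge1).$$

Let $v$ be an internal node in stage $j$. This inequality and Jensen's inequality give
$$r_v\pi(T_v)+D_j(T_v)\ \ge\ r_vD_{j+1}(T_v/r_v)\ \ge\sum_{c\text{ child of }v}D_{j+1}(T_c).$$
Sum over all internal nodes and use $D_1\equiv1$ at the roots. The sum telescopes to
$$\operatorname{cost}\ge\sum_iD_{s(i)}(t_i),$$
where $s(i)\le s$ is the stage of leaf $i$. Since $D_{s(i)}\ge D_s$, the lower bound follows.

For the second claim, the case $s=1$ is trivial. Let $s\ge2$. Then $D_s(t)\le1/r+rt$ for every $r\ge2$, so $D_s(0+)=0$. Also $D_s=1$ on $[\tau,\infty)$, by Step 0 of Appendix B. Thus $D_s$ is uniformly continuous.

Fix $\eta>0$. Test masses at least $\tau$ individually, and round all other masses up to multiples of $\eta$. For each of the finitely many rounded values, choose a balanced plan with at most $s$ stages whose cost is within $\eta$ of $D_s$. Fill as many complete copies as possible, and test the leftovers individually. The number of leftovers is bounded in terms of $\eta$ and $s$.

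Since (1) increases with the masses, the total cost is at most
$$\sum_iD_s(t_i+\eta)+n\eta+O_{\eta,s}(1).$$
Let $n\to\infty$ and then $\eta\to0$. ∎

## Appendix B. Proof of Theorem 2

Steps 1–3 follow the outline of the reduction in Armendáriz et al. (2022). We include short proofs for completeness. Step 4 excludes the families left open there.

Put
$$h(z)=\frac{1-e^{-z}}z=\int_0^1e^{-sz}\,ds,\qquad \ell=1-h.$$
For $z\ge0$, the Taylor polynomials of $h$ are alternately upper and lower bounds. Write $x_j=n_jt$. Then
$$V:=\frac{C(\mathbf r;t)}t=\sum_{j=1}^kr_jh(x_j)+\frac1{x_k}.\tag{4}$$
Consequently, each tail $(r_{j+1},\dots,r_k)$ of an optimal plan is optimal for the starting mass $x_j$. Appending a multiplier $r$ to a plan with top mass $u$ changes $V$ by $-f_u(r)/u$, where
$$f_u(r)=e^{-ru}-1/r.$$

**Step 0: existence.** If $f_{x_{k-1}}(r_k)<0$, deleting $r_k$ improves the plan. So it suffices to consider the empty plan and plans with
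$$t\le x_{k-1}\le\frac{\log r_k}{r_k}\le\tau.$$
There are finitely many of these, so an optimum exists.

For $t\ge\tau$ this gives $D(t)=1$. For $t<\tau$ we have $f_t(3)>0$, so every optimal plan has $k\ge1$. Fix such a plan, and put $u=x_{k-1}\le\tau$ and $y=x_k$. We have $y\ge\tau$, since otherwise appending a 3 would improve the plan.

**Step 1: $r_k\in\{3,4\}$.** Since $e^{-2u}-e^{-3u}\le4/27<1/6$, we have $f_u(3)>f_u(2)$. Thus $r_k\ne2$.

Suppose $r_k=R\ge5$. Using $e^u-1>u=y/R$,
$$f_u(R-1)-f_u(R)>\frac{(R-1)ye^{-y}-1}{R(R-1)}.$$
If $\tau\le y\le5/4$, then $ye^{-y}>1/4$, so the numerator is positive. If $y>5/4$, then $f_u(R)\ge0$ gives $(R-1)ye^{-y}\ge y(R-1)/R>1$. In both cases $R-1$ is better, a contradiction.

The function $e^{-3u}-e^{-4u}$ is unimodal, vanishes at 0, and exceeds $1/12$ at $\tau$. So $\alpha$ is unique. Comparing $f_u(3)$ with $f_u(4)$ gives
$$r_k=4\ \Rightarrow\ u\le\alpha,\qquad r_k=3\ \Rightarrow\ u\ge\alpha.\tag{5}$$

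**Step 2: if $r_{j+1}\ge3$, then $r_j\le r_{j+1}$.** Suppose $r=r_j>r'=r_{j+1}\ge3$, and put $x=x_{j-1}$. Swapping these multipliers decreases $V$ by
$$\int_{r'}^re^{-sx}\,ds-(r-r')h(rr'x)\ \ge\ (r-r')\{e^{-x_j}-h(3x_j)\}.$$
Here $x_j\le\tau$. Since $h(z)\le2/(2+z)$, we have
$$h(3x_j)\le(1+3x_j/2)^{-1}<e^{-x_j}.$$
The decrease is positive, a contradiction.

**Step 3: the plan does not end in $(4,4)$.** Otherwise $x=x_{k-2}\le\alpha/4<0.034$ by (5). Replace this ending by $(3,3,3)$. Then $V$ decreases by
$$\frac{11}{432x}+4h(4x)+4h(16x)-3\{h(3x)+h(9x)+h(27x)\}.$$
By the Taylor bounds, this is at least
$$\frac{11}{432x}-1+18.5x-228.2x^2-693.4x^3.$$
This function decreases on $(0,0.034]$ and exceeds $0.08$ at $0.034$, a contradiction.

By Steps 1–3, the maximal final run of multipliers at least 3 is $(3,\dots,3,r)$ with $r\in\{3,4\}$. The initial string of threes may be empty.

**Step 4: no multiplier equals 2.** Otherwise, after passing to a tail, there is an optimal plan $(2,3,\dots,3,r)$ with $k\ge2$ multipliers and some starting mass $t$. For this plan $u=2\cdot3^{k-2}t\le\tau$.

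Define
$$S(z)=\sum_{i\ge0}\ell(z/3^i)=\sum_{m\ge1}\frac{(-1)^{m-1}z^m}{(m+1)!\,(1-3^{-m})}$$
and
$$G_r(z)=rh(rz)+\frac1{rz}-3S(z).$$
In particular $G_3(z)=3+1/(3z)-3S(3z)$. Since $1/2-z/3\le\ell'(z)\le1/2$,
$$\frac34-\frac{3z}8\le S'(z)\le\frac34.\tag{6}$$

By (4), the value of our plan is
$$V=3k-4+\ell(2t)+3S(2t/3)+G_r(u).$$
Because $t<3/8$, inequality (6) gives
$$\ell(2t)\ge t-\tfrac23t^2\ge\tfrac34t\ge3\{S(t)-S(2t/3)\}.$$
Therefore
$$V\ge3k-4+3S(t)+G_r(u).$$

A plan with $m$ threes followed by $r'$ has value $3m+3S(t)+G_{r'}(3^mt)$. Take $(m,r')=(k-1,3)$ or $(k-2,4)$. We obtain a contradiction if either of the following is positive:
$$A=G_r(u)-G_3(3u/2)-1,\qquad B=G_r(u)-G_4(u/2)+2.$$

*Case (a): $r=4$.* Here $u<0.14$ by (5). Using (6) and $\ell(z)\le z/2-z^2/6+z^3/24$,
$$A=\frac1{36u}-4\ell(4u)+3\{S(9u/2)-S(u)\}\ge\frac1{36u}-\frac u8-0.17u^2-11u^3>0.$$

*Case (b): $r=3$ and $u\le0.232$.* Put $z=9u/2\le1.044$. Then
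$$A=\frac1{2z}-1+3\{S(z)-S(2z/3)\}=\frac1{2z}-1+3\sum_{m\ge1}(-1)^{m-1}c_mz^m,$$
where
$$c_m=\frac{3^m-2^m}{(m+1)!\,(3^m-1)}.$$
Since $c_{m+1}/c_m\le2/(m+2)$, the terms decrease in absolute value. Truncating after four terms,
$$A\ge Q_1(z):=\frac1{2z}-1+\frac{3z}4-\frac{5z^2}{16}+\frac{19z^3}{208}-\frac{13z^4}{640}.$$
Moreover,
$$z^2Q_1'(z)\le-\tfrac12+z^2(0.75-0.625z+0.275z^2).$$
The last term increases in $z$ and is below $0.44$ at $z=1.044$. So $Q_1$ decreases on $(0,1.044]$, and $A\ge Q_1(1.044)>0.001$.

*Case (c): $r=3$ and $0.232\le u\le\tau$.* Put $w=u/2\in[0.116,0.184]$. Then
$$B=1-\frac1{12w}+4\ell(4w)-3\{S(6w)-S(w)\}=1-\frac1{12w}+\sum_{m\ge1}(-1)^md_mw^m,$$
where
$$d_m=\frac1{(m+1)!}\Big\{\frac{3(6^m-1)}{1-3^{-m}}-4^{m+1}\Big\}.$$
The first five coefficients are $3.25$, $9.020\ldots$, $17.24\ldots$, $24.24\ldots$ and $26.84\ldots$.

For $m\ge5$, the expression in braces lies between $2\cdot6^m$ and $3.1\cdot6^m$. So the terms from $m=6$ onward alternate, decrease in absolute value, and have a nonnegative sum. Hence
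$$B\ge Q_2(w):=1-\frac1{12w}-3.25w+9.02w^2-17.25w^3+24w^4-27w^5.$$
On $[0.116,0.184]$ we have
$$\frac1{12w^2}>2.46,\qquad w(18.04-51.75w)>1.39,\qquad 96w^3-135w^4>0.$$
Thus $Q_2'>2.46+1.39-3.25>0$, and $B\ge Q_2(0.116)>0.002$.

These cases exclude the multiplier 2. Every optimal plan therefore has one of the two stated forms.

**Step 5: thresholds.** For a starting mass $z$, the value of $(3,3)$ minus the value of $(4)$ is $g(z)/z$. The arithmetic–geometric mean inequality gives
$$e^{4z}g'(z)=3e^z+3e^{-5z}-4\ge18\cdot5^{-5/6}-4>0.$$
So $g$ is increasing and $\beta$ is unique.

If $r_k=4$, comparison with the ending $(3,3)$ gives $u\ge\beta$. If $r_k=3$ and $k\ge2$, comparison of the last two multipliers with $(4)$ gives $u\le3\beta$.

Combine these bounds with (5), noting that $\alpha<3\beta$. If $\beta<t<\tau$, then $k=1$, and the multiplier is determined by (5). If $t<\beta$, then $k\ge2$ and $r_1=3$, so $D(t)=\pi(3t)+D(3t)/3$. Continuity of the concave function $D$ covers the endpoints. This proves (3), and iterating its last line gives the stated plan. ∎

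## Appendix C. Proof of Theorem 3

Only the last inequality needs proof. Consider the potential
$$\Phi=\sum_{\text{existing internal }v}r_v\pi(T_v)+\sum_{\text{current units}}D(\text{mass}).$$
Initially $\Phi=\sum_iD(t_i)$. We bound its increase during step 1 of the algorithm, and then the loss in passing from $\Phi$ to the final cost.

**Losses in step 1.** Suppose the joined masses are $a\le b\le c<\beta$, with mean $\bar t$. By (3), the increase in $\Phi$ is
$$J=3D(\bar t)-D(a)-D(b)-D(c).$$

Let $D'$ denote the right derivative, which is nonincreasing. For $z<\beta$, (3) gives
$$D'(z)-D'(3z)=3e^{-3z}\le3.$$
Hence $D'(z)-D'(\bar t)\le3j$ on $[\bar t/3^j,\bar t/3^{j-1})$. The average of $D'(z)-D'(\bar t)$ over $(0,\bar t)$ is therefore at most
$$\sum_{j\ge1}3j\cdot\frac2{3^j}=\frac92.$$
By monotonicity, the same bound holds for its average over any interval $(x,\bar t)$. On $[\bar t,3\bar t]$ we have $D'(\bar t)-D'(z)\le3$, and this interval contains $c$.

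The deviations of $a,b,c$ above $\bar t$ and below $\bar t$ have the same total $\Delta$, and $\Delta\le\frac23(c-a)$. Thus
$$J=\sum_{x=a,b,c}\int_x^{\bar t}\{D'(z)-D'(\bar t)\}\,dz\le\Big(\frac92+3\Big)\Delta\le5(c-a).$$

After this join, every unit has mass at least $c$. So the bounds telescope. The total increase is at most $5m$, where $m<\beta$ is the value of $c$ in the last join. Put $m=0$ if no join occurs. Every unit entering step 2 has mass at least $m$.

**Losses in step 2.** A single unit of mass $x$ loses $1-D(x)$. A group with masses $x_1,\dots,x_r$, where $r\ge2$, loses
$$1+r\pi\Big(\sum_jx_j\Big)-\sum_jD(x_j).$$
Units of mass at least $\tau$ lose nothing. We treat the other classes in turn.

*Masses below $\beta$.* We have $D(\beta)>0.62$, so concavity gives $D(x)\ge5x$ for $x\le\beta$. Add the amount $5m$ from step 1 to the loss of this class.

- With no unit in the class, the total is $5m<1$.
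- With one unit of mass $x$, it is at most $5x+1-5x=1$.
- With two units of masses $x\le y$, it is at most $5x+1+2(x+y)-5(x+y)\le1$.

*Full groups in the two middle classes.* In the class with group size $r\in\{3,4\}$, we have $D(x)=1+1/r-e^{-rx}$. By Taylor's theorem, a full group with mean $\bar x$ loses
$$\sum_je^{-rx_j}-re^{-r\bar x}\le\frac{r^2}2\sum_j(x_j-\bar x)^2\le\frac{r^3}8\Big(\max_jx_j-\min_jx_j\Big)^2.$$
The groups are consecutive, so their ranges sum to at most the width of the class. The total loss is at most $8(\alpha-\beta)^2<0.003$ for $r=4$. It is at most $\frac{27}8(\tau-\alpha)^2<0.185$ for $r=3$.

*The short group in $[\beta,\alpha)$.* One unit loses at most $1-D(\beta)<0.38$. A group of $j\in\{2,3\}$ units loses at most
$$1+j\pi(j\alpha)-0.62j<0.23.$$

*The short group in $[\alpha,\tau)$.* One unit loses at most $1-D(\alpha)<0.34$. For two units, put $X=e^{-x_1}$ and $Y=e^{-x_2}$, both in $[0.69,0.88]$. Their loss is
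$$\frac13+X^3+Y^3-2XY\le\frac13+0.88(X-Y)^2-0.24XY<\frac13.$$

Adding all the losses gives
$$L-\sum_iD(t_i)\le1+0.003+0.185+0.38+0.34<2.\qquad∎$$
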